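# Generic bicategories, spans, and the recognition of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Walker's generic bicategories: they are exactly the multireflective systems of spans in a category. It follows that polynomials with cartesian 2-cells are not generic in his sense, although they satisfy a local version of the condition. We prove a normal form theorem under that local condition. We then characterize intrinsically the bicategories of polynomials, both with cartesian and with general 2-cells.

## 1. Introduction

**Conventions.** Bicategories are small relative to some universe, and we suppress associators and unitors. Composition is in diagrammatic order. Juxtaposition denotes composition of morphisms and of 1-cells, and horizontal composition of 2-cells. The vertical composite "α, then β" is α·β. An adjunction f ⊣ f\* has unit η: 1 → ff\* and counit ε: f\*f → 1.

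A polynomial (s,p,t) in a category ℰ is a diagram X ← E → B → Y. For locally cartesian closed ℰ, polynomials form a bicategory Poly(ℰ). Keeping only the cartesian 2-cells gives Poly_c(ℰ) [GK].

### Previous results

Walker [W1] calls a bicategory 𝒜 *generic* if each functor (a,b) ↦ 𝒜(c,ab) is a coproduct of representables. He introduced this notion to capture what spans and polynomials have in common. Two questions arise: which bicategories are generic, and which are bicategories of polynomials?

The bicategories Span(ℰ) were characterized by Carboni, Kasangian and Street [CKS] and by Lack, Walters and Wood [LWW]. Walker [W3] characterized them as the generic bicategories satisfying two further axioms.

For polynomials there are universal properties, due to Walker [W2] and Elmanto–Haugseng [EH], and conceptual constructions, due to Street [S1] and Buckley–Garner [BG]. These start from a given ℰ. I know of no earlier classification of generic bicategories, and no earlier theorem recognizing a bicategory of polynomials without being given ℰ.

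### New results

A *span system* in a category 𝒞 consists of some objects of 𝒞 and, for each pair of them, a full subcategory 𝒜(X,Y) of the category of spans from X to Y. It must contain the identity spans and be closed under composition; in particular the required pullbacks must exist. It is *multireflective* if, for every span z from X to Y in 𝒞, the functor m ↦ Span(z,m) on 𝒜(X,Y) is a coproduct of representables.

**Theorem A.** *A bicategory is generic if and only if it is biequivalent to a multireflective span system. In particular, every generic bicategory has a locally fully faithful pseudofunctor into the bicategory of spans in a presheaf topos.*

This implies that Poly_c(Set) is **not** generic, contrary to [W1, §3.3]; see Proposition 3.1. The remedy is to use the strict generic morphisms of Weber [We1], which we call minimal.

A 2-cell δ: c → lr is *minimal* if, whenever δ·θ₁θ₂ = γ·φ₁φ₂, there is a unique pair (γ₁,γ₂) with δ·γ₁γ₂ = γ and γᵢ·φᵢ = θᵢ. We call 𝒜 *locally generic* if identity 1-cells are subterminal and every 2-cell c → ab has the form δ·αβ with δ minimal. Generic bicategories are locally generic by [W1, Remark 2 and Proposition 9].

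A 1-cell c is a *monomial* if the unitor c → c1 is minimal. It is *total* if both of its unitors are minimal.

**Theorem B.** *Let 𝒜 be locally generic.*

1. *Every left adjoint is comonadic, and 2-cells between left adjoints are unique and invertible. So the isomorphism classes of left adjoints, called* maps, *form a category ℰ.*
2. *Suppose every comonad is generated by an adjunction. Then ℰ has pullbacks, and every 1-cell is isomorphic to e\*nb with e, b maps and n total.*
3. *In that case, 2-cells e′\*n′b′ → e\*nb between such normal forms correspond bijectively to triples (x,φ,y). Here x, y are maps with xe = e′ and yb = b′, and φ: x\*n′y → n is a 2-cell.*

So the normal form is unique up to isomorphism. It defines *support* functors λ: 𝒜(X,Y) → ℰ/X and ρ: 𝒜(X,Y) → ℰ/Y, sending e\*nb to e and to b.

In Poly_c(ℰ) the total 1-cells are the Π_f = (1,f,1). The difficulty is that the adjunction Δ_f ⊣ Π_f is absent there, so no adjunction links Π_f to f. We recover the link through the diagonal, as in the inductive construction of norms by Hopkins and Lurie [HL].

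A total n: X → Y is a *norm* of a map f: X → Y if there are maps σ: X → P and e: P → X with σe = 1, and total 1-cells d: X → P and k: P → X, such that

nf\* ≅ e\*k,  dσ\* ≅ 1,  dk ≅ 1.

Let ℰ have pullbacks. Call a class F of exponentiable morphisms *admissible* if it contains the isomorphisms and is closed under composition, pullback and diagonals. Let Poly_c(ℰ,F) be the locally full sub-bicategory of Weber's bicategory [We2] on the polynomials with middle map in F. Taking F to be the isomorphisms gives Span(ℰ).

**Theorem C.** *A bicategory is biequivalent to Poly_c(ℰ,F), for some ℰ with pullbacks and some admissible F, if and only if:*

- **(P1)** *it is locally generic;*
- **(P2)** *every comonad is generated by an adjunction;*
- **(P3)** *monomials are closed under composition, and 2-cells between monomials are invertible;*
- **(P4)** *the functors λ preserve pullbacks;*
- **(P5)** *every total 1-cell is a norm, and there is exactly one 2-cell between any two norms of the same map.*

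*Then ℰ is the category of maps, and F is the class of maps that have a norm. The bicategories Poly_c(ℰ) with ℰ locally cartesian closed are those in which, moreover, every map has a norm and ℰ has a terminal object.*

For general 2-cells, call a 1-cell f *étale* if there are adjunctions f ⊣ f\* ⊣ f_\*. Call t: B → Y in a bicategory 𝒦 a *groupoid fibration* if every functor (−)t: 𝒦(W,B)/c → 𝒦(W,Y)/ct is an equivalence.

**Theorem D.** *A bicategory is biequivalent to Poly(ℰ), for some locally cartesian closed ℰ, if and only if:*

- **(K1)** *2-cells between étale 1-cells are unique and invertible, and the resulting category ℰ has a terminal object;*
- **(K2)** *every étale 1-cell is a groupoid fibration;*
- **(K3)** *every 1-cell is isomorphic to a right adjoint followed by an étale 1-cell.*

Pullbacks, dependent products, the Beck–Chevalley condition and distributivity are all consequences of these axioms. The view of a polynomial as a right adjoint followed by a groupoid fibration is Street's [S1, S2].

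## 2. Proof of Theorem A

Let 𝒜 be a multireflective span system, and let c = (s,t) have apex S. For a and b composable at Y,

𝒜(c,ab) ≅ ∐_{h: S→Y} Span((s,h),a) × Span((h,t),b).

This is a coproduct of representables, so 𝒜 is generic.

Conversely, let 𝒜 be generic. We may assume it is a strict 2-category. We use a 2-categorical version of the twisted arrow category, whose relation to spans is well known for ordinary categories [P, §3.1].

The objects of 𝒞 are the 1-cells of 𝒜. For c: X → Y and m: U → V, put

𝒞(c,m) = colim_{a,b} 𝒜(c, amb),

where a ranges over 𝒜(X,U) and b over 𝒜(V,Y). Write [a,γ,b] for the class of γ. Composition is

[a,γ,b][a′,γ′,b′] = [aa′, γ·aγ′b, b′b].

It is well defined by the interchange law, and it is associative with identities [1,id,1].

Send an object U to 1_U. Send m: U → V to the span 1_U ← m → 1_V with legs s_m = [1,id,m] and t_m = [m,id,1]. Send a 2-cell α to [1,α,1], which is a morphism of spans. Below we repeatedly use that the colimit of a representable functor is a point.

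**Composition becomes pullback.** Let m and n be composable at V. Fix c and write

𝒜(c,xy) ≅ ∐_{i∈I} 𝒜(lᵢ,x) × 𝒜(rᵢ,y)

for x, y composable at V. Put Pᵢ = colim_a 𝒜(lᵢ,am) and Qᵢ = colim_b 𝒜(rᵢ,nb). Taking colimits gives

𝒞(c,1_V) ≅ I,  𝒞(c,m) ≅ ∐Pᵢ,  𝒞(c,n) ≅ ∐Qᵢ,  𝒞(c,mn) ≅ ∐(Pᵢ × Qᵢ).

The morphisms t_m, s_n, [1,id,n]: mn → m and [m,id,1]: mn → n induce the evident projections. Hence mn is the pullback of t_m and s_n.

By the formula for composition, these projections are natural in m and n and commute with the outer legs. The projections from a triple composite do not depend on the bracketing, and the projections m1 → m and 1m → m are identities. So we have a pseudofunctor onto a span system.

**It is locally fully faithful.** Let c, m: X → Y. A morphism of spans is an element of 𝒞(c,m) = ∐Pᵢ that lies over t_c and over s_c.

The element t_c is the index of the unitor c → c1. By [W1, Lemma 11] and its dual (reproved in Lemma 4.1), we may take lᵢ = c at this index. The fibre over t_c is therefore colim_a 𝒜(c,am), embedded by α ↦ [a,α,1].

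Now decompose at X, to get colim_a 𝒜(c,am) ≅ ∐_j 𝒜(r′_j,m). Composition with s_m reads off j. At the index s_c of the other unitor we may take r′_j = c. The fibre is thus 𝒜(c,m), embedded by α ↦ [1,α,1].

**It is multireflective.** Applying genericity twice gives

𝒜(c,amb) ≅ ∐_k 𝒜(l_k,a) × 𝒜(e_k,m) × 𝒜(r_k,b).

Hence 𝒞(c,m) ≅ ∐_k 𝒜(e_k,m), naturally in m ∈ 𝒜(U,V). Composing with the two legs is a natural map to the constant functor 𝒞(c,1_U) × 𝒞(c,1_V), so it is constant on each summand. Its fibre over a span z with apex c is Span(z,m), which is therefore a coproduct of representables.

Finally, the Yoneda embedding of 𝒞 is fully faithful and preserves pullbacks. ∎

## 3. Polynomials are only locally generic

**Proposition 3.1.** *There is no locally faithful pseudofunctor from Poly_c(Set) to the bicategory of spans in a category. Hence Poly_c(Set) is not generic.*

*Proof.* In a bicategory of spans, suppose θ: b → b satisfies aθ = 1. This says that θ fixes the projection from the apex of ab to that of b. So a′θ = 1 whenever there is a 2-cell a′ → a.

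In Poly_c(Set), let a and a′ be the constant functors 1 and 2. Let b be the squaring functor and θ its swap. There is a cartesian 2-cell a′ → a, and aθ = 1. But a′θ is the swap on 2 × 2. ∎

The faulty step in [W1, §3.3] is the claim that an isomorphism between two factorizations E → T → B is unique. It fails for ∅ → 2 → 1. We now check that the description of oplax functors given there survives.

Fix an admissible F. A *splitting* of c = (s,p,t) through Y is a factorization p = p₁p₂ through an object T, with pᵢ ∈ F, together with a morphism h: T → Y. It gives a *standard cell*

δ: (s,p,t) → (s,p₁,h)(h,p₂,t).

We use Weber's universal property of polynomial composition [We2, Proposition 3.1.6], in the form of [W1, Corollary 26]:

> Every 2-cell c → aa′ is δ·αβ with δ standard. Two such expressions give the same 2-cell exactly when they differ by an isomorphism T ≅ T′ of splittings.

The pᵢ that occur are pullbacks of the middle maps of a and a′, so they do lie in F. Precomposition with a 2-cell c′ → c pulls the splitting back. For p = p₁p₂p₃, the two ways of composing standard cells agree, because the associator is defined by the same universal property.

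**Lemma 3.2.** *Standard cells are minimal, and Poly_c(ℰ,F) is locally generic.*

*Proof.* Suppose δ·θ₁θ₂ = γ·φ₁φ₂, and write γ = δ′·αβ. Fillers correspond to isomorphisms of splittings T ≅ T′ that identify (θ₁,θ₂) with (α·φ₁, β·φ₂). Such an isomorphism exists by the quoted statement. It is unique because θ₂ and β·φ₂ exhibit T and T′ as pullbacks of the same cospan.

A 2-cell from (s,p,t) to an identity is determined by s and t, so identities are subterminal. ∎

**Lemma 3.3** (compare [W1, Corollary 28]). *Let L be a locally defined functor from Poly_c(ℰ,F) to a bicategory. Suppose given Φ_δ: Lc → (Ll)(Lr) for each standard δ: c → lr, and counits Λ_h: L(h,1,h) → 1. Suppose they are natural for cartesian morphisms of splittings and of the (h,1,h), coassociative, and counital. Then L is an oplax functor whose constraints φ satisfy Lδ·φ = Φ_δ.*

*Proof.* For γ = δ·αβ: c → aa′, put Φ_γ = Φ_δ·(Lα)(Lβ). By the naturality hypothesis, this is well defined and natural in c, a and a′. The Yoneda lemma gives natural cells φ with Φ_γ = Lγ·φ. Take Λ₁ as the unit constraint.

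The identity of a triple composite factors as two standard cells followed by a triple of 2-cells. By naturality of φ, the associativity axiom therefore reduces to coassociativity. The unitors factor through the standard cells with p₁ = 1, h = s and with p₂ = 1, h = t. So the unit axioms reduce to counitality. ∎

## 4. Proof of Theorem B

Let 𝒜 be locally generic. Each statement below has a dual, obtained by reversing 1-cells.

Minimal factorizations give left adjoints to the functors that composition induces on slices. Hence:

**(I)** Composition functors preserve pullbacks. In particular, for 2-cells a′ → a and b′ → b, the 1-cell a′b′ is the pullback of a′b → ab ← ab′.

Apply (I) to aη and ηa′, where η is the unit of b ⊣ b\*. The two projections of this pullback coincide, which gives:

**(E)** The cell aηa′ is the equalizer of the two insertions of η from abb\*a′ to abb\*bb\*a′.

Let Aug(Y) be the full subcategory of 𝒜(Y,Y) on those m that admit a 2-cell ε: m → 1. By (I), composition is the cartesian product in Aug(Y). So its objects are exactly the comonads on Y, each with a unique comonad structure.

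A right *m-coaction* on c is a section of cε: cm → c. By (I), a coaction on c has a unique *restriction* along any 2-cell c′ → c, namely the coaction on c′ with which that 2-cell commutes.

**Lemma 4.1.** *Every c has a minimal coaction c → cm_c. It is universal: m-coactions on c correspond bijectively to 2-cells m_c → m.*

*Proof.* Factor the unitor as δ·φε, with δ: c → lm minimal. Put ψ = δ·lε, so that ψ·φ = 1. The pairs (1,ε) and (φ·ψ,ε) both carry δ to ψ, and they agree after composition with (φ,1). By minimality, φ·ψ = 1.

So we may take l = c and φ = 1. Universality is then minimality applied to (c,m′) → (c,1), for m′ in Aug(Y). ∎

In particular, c is a monomial exactly when m_c ≅ 1.

**Lemma 4.2.** *For a left adjoint b: B → Y, the functor a ↦ (ab, aηb) is an equivalence from 𝒜(X,B) to the category of 1-cells X → Y with a b\*b-coaction.*

*Proof.* A 2-cell ab → a′b commutes with the coactions exactly when its mate a → a′bb\* equalizes the two insertions of η. So the functor is fully faithful by (E).

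Let κ: c → cb\*b be a coaction. Factor it as δ·χβ, with δ: c → lr minimal, χ: l → cb\* and β: r → b. Put ι = δ·lβ: c → lb, and let π: lb → c be the mate of χ. Then ι·π = 1.

Consider χ₁ = χ·ιb\* and χ₂ = lη, both from l to lbb\*. Each gives χ when followed by πb\*. The two cells δ·χᵢβ both give κ when followed by πb\*b, and both give ι when followed by lbε. By (I) they are equal, which says that ι commutes with the coactions.

Minimality now gives χ₁ = χ₂. Taking mates, π·ι = 1. ∎

So b is comonadic. Since coactions restrict uniquely, (−)b is a faithful groupoid fibration. Coactions of b\*b on c correspond to *lifts* of c through b, meaning pairs (a, ab ≅ c) up to a necessarily unique isomorphism.

**Proof of B(1).** A 2-cell c → f into a left adjoint corresponds to a 2-cell f\*c → 1. So left adjoints are subterminal, as observed in [W3].

Given a 2-cell f → g between left adjoints, the fibration property gives f ≅ mg for a comonad m. By (I), the unit 1 → m(gf\*) determines a left m-coaction on 1, that is, a 2-cell 1 → m. This gives a 2-cell g → f, which is an inverse by subterminality. ∎

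Assume from now on that every comonad is generated by an adjunction.

**Lemma 4.3.** *The functor b ↦ b\*b is an equivalence ℰ/Y → Aug(Y). Hence ℰ has pullbacks.*

*Proof.* The functor sends a map x with xb = b′ to b\*ε_x b: b′\*b′ → b\*b. By a triangle identity, this 2-cell carries the coaction of a lift a to that of the lift ax. Essential surjectivity holds by assumption.

By mates, 2-cells μ: b′\*b′ → b\*b correspond to 2-cells b′ → b′b\*b. These are all coactions, since b′ is subterminal. So they correspond to lifts x of b′ through b. It remains to show that each such x is a left adjoint.

By the fibration property and its dual, μ is isomorphic over b\*b to b\*εb, for some ε: m → 1. Write m ≅ y\*y with y a map. Then b′\*b′ ≅ (yb)\*(yb). By Lemma 4.2 and the Yoneda lemma, there is an equivalence j with jyb ≅ b′ that identifies the canonical coactions. The lifts jy and x then have the same b\*b-coaction, so x ≅ jy.

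Finally, Aug(Y) has binary products, so every slice ℰ/Y does. ∎

**Proof of B(2) and B(3).** By Lemmas 4.1–4.3, the functor b ↦ {lifts of c through b} is represented by an object ρ(c) of ℰ/Y. Dually we get λ(c).

Suppose the lift c ≅ ab is classified by y: ρ(c) → b. Lifts of a through z are the lifts of c through zb that induce a. These correspond to morphisms y → z. Thus ρ(a) ≅ y, and *a lift is universal exactly when a is a monomial*.

Since (−)b is a groupoid fibration, left coactions on a and on ab correspond. So λ(ab) ≅ λ(a), and dually ρ(e\*a) ≅ ρ(a). Taking universal lifts c ≅ ub and u ≅ e\*n therefore makes n total.

Given a 2-cell γ: e′\*n′b′ → e\*nb, restrict the canonical right coaction along γ. By universality there is a unique y with yb = b′, and a unique γ₁: e′\*n′y → e\*n, such that γ = γ₁b. The dual argument applied to γ₁ gives unique x and φ. ∎

## 5. Proof of Theorem C

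A *square* n′ → n *over* (x,y), between total 1-cells, is a 2-cell x\*n′y → n with x and y maps. Total 1-cells and squares form a category 𝒟. For total n: E → B, Theorem B gives 𝒟/n ≃ 𝒜(E,B)/n.

### 5.1 Necessity

Axiom (P1) is Lemma 3.2. Every comonad is isomorphic to some (h,1,h) = Δ_hΣ_h, which gives (P2).

Factoring the unitors through standard cells gives λ(s,p,t) = Σ_s and ρ(s,p,t) = Σ_t. So, up to isomorphism, the monomials are the (s,p,1) and the total 1-cells are the Π_p. Monomials compose by a pullback, and a cartesian 2-cell that is invertible on B is invertible. This gives (P3).

An equivalence is total and has a total inverse. It is therefore Π_p ≅ Σ_p with p invertible. By Lemma 4.3, every left adjoint is an equivalence followed by some Σ_h. So the category of maps is the given ℰ.

On the slice over (s,p,t), the functor λ is pullback along p, which gives (P4).

A square Π_{p′} → Π_p over (x,y) is a pullback square xp = p′y. Suppose Π_p is a norm of f, with k = Π_{p′}. The condition dσ\* ≅ 1 forces d ≅ Π_σ. The other two conditions give ep = p′f and σp′ = 1. Hence p = σep = σp′f = f.

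Conversely, for f ∈ F, the kernel pair and its diagonal exhibit Π_f as a norm of f. The only endomorphism of Π_f is the identity, so (P5) holds.

For the rest of the section, assume (P1)–(P5).

### 5.2 Squares and minimal cells

By (P3) and the proof of B(3), a 2-cell γ is invertible whenever ρ(γ) is.

**Lemma 5.1.** *Squares n′ → n over (x,y) correspond to isomorphisms x\*n′ ≅ ny\*. For total n: E → B, the functor ρ: 𝒟/n → ℰ/B is an equivalence, and λ: 𝒟/n → ℰ/E preserves binary products.*

*Proof.* The mate of a square is a 2-cell x\*n′ → ny\* between monomials, so it is invertible. The normal form of the monomial ny\* gives a square for each y, so ρ is essentially surjective.

The object over y is thus ny\*y → n. By (I), restricting its canonical coaction identifies 2-cells c → ny\*y over n with y\*y-coactions on c. These are the morphisms ρ(c) → y, so ρ is fully faithful. The last claim is (P4). ∎

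**Lemma 5.2.** *Total 1-cells are closed under composition. Up to isomorphism, the minimal cells are exactly the cells*

e\*n₁η_g n₂b: e\*n₁n₂b → (e\*n₁g)(g\*n₂b),  (1)

*with n₁, n₂ total and e, g, b maps.*

*Proof.* Fix γ: c → lr and a comonad m. A right coaction on l and a left coaction on r each give a lift c → lmr of γ. Call them *matched* if these lifts agree. Similarly, match right coactions on c and r using lrm, and left coactions on c and l using mlr. Three facts follow.

- If γ is minimal, each matching is a bijection, natural in m. Indeed, lifts of γ correspond to coactions on l or r by minimality, and to coactions on c by (I).
- If γ = δ·αβ, coactions matched by γ restrict to coactions matched by δ. Indeed, by (I), lifts of δ correspond bijectively to lifts of γ.
- In (1), the canonical coactions of e\*e, g\*g and b\*b are matched.

Let δ: c → lr be minimal. By the first fact, we can choose normal forms c = e\*nb, l = e\*n₁g and r = g\*n₂b whose canonical coactions are matched. The outer matchings and Lemma 4.2 give δ = e\*δ₀b, with δ₀: n → n₁gg\*n₂. The middle matching and (E) give δ₀ = θ·n₁ηn₂, with θ: n → n₁n₂. By (P3), θ is invertible.

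Conversely, factor (1) as δ·αβ with δ minimal. The canonical right coaction on e\*n₁n₂b is universal, since e\*n₁n₂ is a monomial. It is matched with the restriction along β of the canonical coaction. That restriction is therefore universal, so ρ(β) is invertible, and hence so is β.

The restriction along β of the canonical left g\*g-coaction is then universal. So is its match, the restriction along α of the canonical right coaction. Hence α is invertible, and (1) is minimal.

Taking e, g and b to be identities, the left matching gives λ(n₁n₂) ≅ λ(n₁). So n₁n₂ is total. ∎

Squares over (x,y) and (y,z) can now be pasted, by inserting η_y, to give a square over (x,z).

### 5.3 Norms

A total d is an *elementary norm* of a map σ if dσ\* ≅ 1. Equivalently, there is a square 1 → d over (1,σ).

Let n: X → Y and n′: X → Y′ be total, and let h: Y′ → Y be a map. Say that n′ *refines* n *along* h if there are a square k → n over (e,h), a section σ of e, and an elementary norm d of σ, such that dk ≅ n′. By Lemma 5.1, any square into n with right side h may be used here.

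So n is a norm of f exactly when 1 refines n along f. A square n′ → n over (1,h) shows that n′ refines n along h. In particular, elementary norms are norms, and an invertible map is its own norm.

**Lemma 5.3.** *Let d be an elementary norm of σ, and let xσ = σ′y be a pullback. Then σ′ has an elementary norm d′ with a square d′ → d over (x,y).*

*Proof.* Take a square d′ → d over (x₀,y). By Lemma 5.1, its product with 1 → d in 𝒟/d is the composite 1 → 1 → d over (x,xσ). The projection 1 → d′ lies over (j,σ′) for some j with jx₀ = x.

Since λ preserves this product, j is a pullback of an identity, so it is invertible. Replace d′ by jd′. ∎

**Lemma 5.4.** *If n′ refines n along h, and n″ refines n′ along h′, then n″ refines n along h′h.*

*Proof.* Let (k,e,σ,d) witness the first refinement. Take a square k′ → k over (e′,h′), and a pullback xσ = σ′e′. Lemma 5.3 gives an elementary norm d′ of σ′ and a square d′ → d over (x,e′). Pasting gives a square d′k′ → dk ≅ n′ over (x,h′).

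Use this square for the second refinement. We get a section τ of x and an elementary norm d″ of τ with d″d′k′ ≅ n″. Now τσ′ is a section of e′e with elementary norm d″d′. The composite square k′ → n lies over (e′e,h′h), as required. ∎

**Lemma 5.5.** *Let n be a norm of f, and let xf = f′y be a pullback. Then f′ has a norm n′ with a square n′ → n over (x,y).*

*Proof.* Let (k,e,σ,d) witness that n is a norm of f. Take a square n′ → n over (x₀,y), and let k′ be the product of k and n′ in 𝒟/n. Its projections to k and n′ lie over (z,x) and (w,f′), and ze = wx₀ is a pullback.

So σ pulls back along z to a section σ′ of w. Lemma 5.3 gives an elementary norm d′ of σ′ and a square d′ → d over (x₀,z). Pasting gives a square d′k′ → dk ≅ 1 over (x₀,x).

By Lemma 5.1, this is isomorphic to the square 1 → 1 over (x,x). After changing the domain of n′ by an invertible map, we thus have x₀ = x and d′k′ ≅ 1. Then (k′,w,σ′,d′) shows that n′ is a norm of f′. ∎

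Let F be the class of maps that have a norm. For f ∈ F, write Π_f for its norm. By (P5) it is unique up to unique isomorphism.

**Lemma 5.6.** *If f, g ∈ F are composable, then Π_fΠ_g is a norm of fg.*

*Proof.* Let (k,e,σ,d) witness that Π_g is a norm of g. Form the pullback e₁f = f₁e. The section σ induces a section σ₁ of e₁, and σ₁f₁ = fσ is a pullback.

Lemma 5.5 gives squares Π_f → Π_{f₁} over (σ₁,σ) and Π_{f₁} → Π_f over (e₁,e). Lemma 5.3 gives an elementary norm d₁ of σ₁. Pasting with 1 → d₁ and with 1 → d yields squares

Π_f → d₁Π_{f₁} and Π_f → Π_f d,

both over (1,σ). By Lemma 5.4, both targets are norms of fσ, so they are isomorphic. Hence

d₁Π_{f₁}k ≅ Π_f dk ≅ Π_f.

Together with the pasted square Π_{f₁}k → Π_fΠ_g over (e₁,g), this shows that Π_f refines Π_fΠ_g along g. Apply Lemma 5.4. ∎

**Lemma 5.7.** *A total 1-cell is a norm of exactly one map. A square Π_{f′} → Π_f over (x,y) exists exactly when xf = f′y is a pullback square, and it is then unique. The class F is admissible.*

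*Proof.* Suppose first that 1 is a norm of h. Using the square 1 → 1 over (h,h), we get a section σ of h with elementary norm d ≅ 1. Then σ\* ≅ 1, so σ = 1 and h = 1.

Now suppose Π_f is also a norm of g. Form the pullback ef = f′g, and use the square Π_{f′} → Π_f from Lemma 5.5. We get a section σ ∈ F of e with Π_σΠ_{f′} ≅ 1. By Lemma 5.6 and the previous paragraph, σf′ = 1. Hence f = σef = σf′g = g. Moreover σ is then the diagonal of f, so F is closed under diagonals.

Consider any square Π_{f′} → Π_f over (x,y). Let x″f = f″y be a pullback, with its square from Lemma 5.5. By Lemma 5.1, the two squares differ by an invertible square over (j,1), with jx″ = x. Then Π_{f′} ≅ jΠ_{f″}, so f′ = jf″. Thus xf = f′y is a pullback.

Two squares over the same (x,y) differ in this way by an automorphism over (j,1), with jx = x and jf′ = f′. So j = 1, and the automorphism is the identity by (P5).

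It remains to show that each f: E → B in F is exponentiable. We have just shown that pullback along f is the functor

ℰ/B ≃ 𝒜(E,B)/Π_f → ℰ/E

given by λ. By (I), 2-cells c → x\*xΠ_f over Π_f are the left x\*x-coactions on c, that is, the morphisms λ(c) → x. So this functor has a right adjoint. ∎

### 5.4 The biequivalence

Define L: Poly_c(ℰ,F) → 𝒜 to be the identity on objects, with L(s,p,t) = s\*Π_p t. Send a cartesian 2-cell to the 2-cell given by the unique square of Lemma 5.7. By that lemma and Theorem B, L is an equivalence on each hom-category.

For a standard cell δ with splitting (p₁,h,p₂), let Φ_δ be

s\*Π_p t ≅ s\*Π_{p₁}Π_{p₂}t → (s\*Π_{p₁}h)(h\*Π_{p₂}t),

using Lemma 5.6 and η_h. Let Λ_h be the counit of h ⊣ h\*. We check the hypotheses of Lemma 3.3.

- **Naturality.** A cartesian morphism of splittings gives squares Π_{qᵢ} → Π_{pᵢ}. By uniqueness, their paste is the square Π_q → Π_p. Naturality of Φ follows, since η_{yh} = η_y·yη_h y\*. Naturality of Λ follows from subterminality.
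- **Coassociativity.** Both sides are the unique isomorphism Π_p ≅ Π_{p₁}Π_{p₂}Π_{p₃}, followed by the insertion of the same two units.
- **Counitality.** This is the pair of triangle identities.

So L is oplax, with invertible unit constraints. Since it is locally an equivalence, the Yoneda lemma shows that its binary constraints are invertible provided that the function

Poly_c(c,aa′) → 𝒜(Lc,(La)(La′)),  δ·αβ ↦ Φ_δ·(Lα)(Lβ)

is always bijective.

By Lemmas 5.2, 5.6 and 5.7, the minimal cells out of Lc are exactly the Φ_δ, up to isomorphism of their two factors. This gives surjectivity.

For injectivity, suppose Φ_δ·(Lα)(Lβ) = Φ_{δ′}·(Lα′)(Lβ′). By minimality there are isomorphisms ξ and ζ with

Φ_δ·(Lξ)(Lζ) = Φ_{δ′},  ξ·α′ = α,  ζ·β′ = β.

Let ξ have components (x,y), and ζ components (y′,z). The canonical coactions matched by Φ_{δ′} restrict to the coactions classified by x, y, y′ and z. These must be matched by Φ_δ. The three matchings of Φ_δ are the identities of the functors represented by s, h and t. Hence x = 1, y = y′ and z = 1.

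So y is an isomorphism of splittings, and δ·αβ = δ′·α′β′. Thus L is a biequivalence. ∎

## 6. Proof of Theorem D

We use Walker's universal property [W2]. Let ℰ be locally cartesian closed. A pseudofunctor ℰ → 𝒦 extends along f ↦ Σ_f to a pseudofunctor on Poly(ℰ) if three conditions hold:

- each morphism goes to a 1-cell with two successive right adjoints;
- the Beck–Chevalley cell of each pullback is invertible;
- the distributivity cell of each distributivity pullback is invertible.

His proof uses the description of oplax functors out of Poly_c(ℰ), which remains valid by Lemma 3.3.

### Necessity

In Poly(ℰ) we have Σ_f ⊣ Δ_f ⊣ Π_f, which gives (K3).

A right adjoint (s,p,t) induces a functor on slices that preserves the terminal object, so t is invertible. Its left adjoint is then a span. So a 1-cell that is both a left and a right adjoint is some Δ_s, and the étale 1-cells are the Σ_s. The explicit description of 2-cells gives (K1).

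A 2-cell (s,p,t) → (s′,p′,t′f) consists of a morphism g with gt′f = t, together with data not involving the right legs. It therefore lifts uniquely to (s,p,gt′) → (s′,p′,t′). This gives (K2).

### Sufficiency

Let 𝒦 satisfy (K1)–(K3).

**Step 1.** *For a right adjoint u, étale t and t′ into Y, and any c, whiskering with t′ gives a bijection*

∐_{g ∈ ℰ/Y(t,t′)} 𝒦(ug,c) ≅ 𝒦(ut,ct′).  (2)

Let ℓ ⊣ u. A 2-cell ut → ct′ has a mate t → ℓct′. By (K2), this comes from a 2-cell g → ℓc with gt′ ≅ t, uniquely up to unique isomorphism. Given (K1), it remains to show that g is étale.

Write g ≅ vw with v a right adjoint and w étale. Since v(wt′) ≅ t, the 1-cell v is a groupoid fibration. So each functor P = (−)v is a groupoid fibration with a left adjoint. Its essential fibre over z is a groupoid, and is coreflective in the category z/P, which has an initial object. The fibre thus contains an initial object and is contractible. Hence P and v are equivalences, and g is étale.

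**Step 2.** *Every left adjoint is isomorphic to x\*y with x and y étale. Hence every right adjoint is isomorphic to some y\*x_\*.*

Let ut ⊣ r, with u a right adjoint and t étale. Write tr ≅ vw by (K3). For right adjoints a and b, formula (2) gives

∐_{h: t→t} 𝒦(auh,b) ≅ 𝒦(aut,bt) ≅ 𝒦(a,bvw) ≅ ∐_{g: 1→w} 𝒦(a,bvg\*).

These bijections commute with 2-cells in a and b, and with precomposition by right adjoints. These operations preserve the indices h and g.

Every element of index h = 1 is obtained by these operations from the identity cell with (a,b) = (1,u). Every element of index g is obtained from the identity cell with (a,b) = (vg\*,1). So the summand h = 1 corresponds to exactly one summand g, and

𝒦(au,b) ≅ 𝒦(a,bvg\*).

By the Yoneda lemma in the locally full sub-bicategory of right adjoints, u ⊣ vg\*. The left adjoint x of u is therefore étale, and ut ≅ x\*t.

**Step 3.** *ℰ has pullbacks, and their Beck–Chevalley cells are invertible.*

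By (2), mates and (K1), the 2-cells x₁\*y₁ → x\*y are exactly the morphisms of spans (x₁,y₁) → (x,y) in ℰ.

Given a cospan (t,s) in ℰ, the 1-cell ts\* is a left adjoint, so ts\* ≅ x\*y. Also

𝒦(x₁\*y₁, ts\*) ≅ 𝒦(y₁s, x₁t),

which is a point if x₁t = y₁s and is empty otherwise. Thus (x,y) is a pullback of the cospan. Its Beck–Chevalley cell is the only 2-cell x\*y → ts\*, so it is invertible.

**Step 4.** *ℰ is locally cartesian closed, and its distributivity cells are invertible.*

Let t: B → Y and q: Y → Z be étale. For étale y: W → Z, form the pullback y′q = q′y. For right adjoints a: B → W, Steps 1 and 3 give

𝒦(ay, tq_\*) ≅ 𝒦(aq′\*y′, t) ≅ ∐_{k: y′→t} 𝒦(a, k\*q′_\*).

The universal element of the summand k is the distributivity cell θ_k: k\*q′_\*y → tq_\*. Explicitly, θ_k is the transpose of the composite of the Beck–Chevalley isomorphism with the two counits.

Now write tq_\* ≅ vw by (K3). Formula (2) also gives

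𝒦(ay, tq_\*) ≅ ∐_{g: y→w} 𝒦(a, vg\*).

We have two decompositions into representables of one presheaf on the category of right adjoints B → W. Their summands therefore correspond under a bijection g ↦ k(g), and corresponding universal elements are isomorphic.

For y = w and g = 1, the universal element is the isomorphism vw ≅ tq_\*. So θ_{k₀} is invertible, where k₀ = k(1).

For general g, the universal element has the form βw·θ_{k₀}. Let g′ be the pullback of g along q. Beck–Chevalley isomorphisms paste, so the transpose of this element is a 2-cell aq′\*g′k₀ → 1 whiskered with t. Hence k(g) = g′k₀.

Thus g ↦ g′k₀ is a bijection ℰ/Z(y,w) → ℰ/Y(y′,t) for every y. This says that w is the dependent product of t along q, with counit k₀. Its distributivity cell θ_{k₀} is invertible.

**Step 5.** By the universal property, ℰ → 𝒦 extends to a pseudofunctor L: Poly(ℰ) → 𝒦. It is the identity on objects, and it is locally essentially surjective by (K3) and Step 2.

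Both bicategories satisfy (K1)–(K3) with the same ℰ. In each, (2) reduces arbitrary 2-cells to 2-cells u → u′g\* between right adjoints. Mates reduce these to 2-cells between left adjoints, and Step 3 identifies those with morphisms of spans in ℰ. Each reduction is given by whiskering or by mates, so it commutes with L. Hence L is locally fully faithful, and it is a biequivalence. ∎
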